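\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\1{\mathbf 1}
\def\G{\mathcal G}
\def\F{\mathcal F}
\def\pen{\mathrm{pen}}

\begin{document}
\title[Survival functions without a censoring model]{Conditional survival functions can be estimated at regression rates without a model for the censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the cumulative intensity of a right-censored counting process with covariates, and hence the conditional survival function. At each time the target is approximated in an arbitrary class of functions of the covariate, and the censoring may depend on the covariate in any way. For bounded intensities we prove an oracle inequality of the same form as in uncensored regression, with no term for the censoring law and none for the time variable. The estimator gives each individual an artificial entry time, chosen by a sequential betting rule. We then find when censoring has a cost. If the class has $L^q$-entropy of order $\varepsilon^{-p}$ and the target is $\gamma$-H\"older in time, the minimax squared risk for the least favourable class is of order $n^{-2/(p+\max(2,s))}$, where $s=(1+p/q)/\gamma\neq2$. We also obtain the corresponding rate for the marginal survival probability.
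\end{abstract}
\maketitle

\noindent{\it AMS subject classification.} 62N02, 62G05, 62C20.

\section{Introduction}

Counting processes with covariates are the usual framework for lifetimes and recurrent events, see \cite{ABGK}. Comte, Ga\"iffas and Guilloux \cite{CGG} showed that their intensity can be estimated adaptively, at the minimax rate, with a least-squares contrast that does not involve the law of the censoring. The quantity used for prediction, however, is the probability of surviving beyond a given time, or equivalently the cumulative intensity. Without censoring, its estimation is a regression problem, whose rate depends only on the complexity of the target as a function of the covariate. We ask whether this remains true when the censoring depends on the covariate in an unknown and arbitrary way.

The model is the following. On a filtered probability space, let $X$ be a covariate with values in a measurable space $\mathcal X$, known at time $0$. Let $Z\in[0,1]$ be a stopping time, and let $N$ be a counting process such that
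\begin{equation}\label{model}
M(t)=N(t)-A(X,t\wedge Z),\qquad 0\le t\le1,
\end{equation}
is a martingale. The unknown function $A(x,\cdot)$ is continuous and nondecreasing, with $A(x,0)=0$. If $A(x,t)=\int_0^t\alpha(x,u)du$, this is Aalen's model with intensity $\alpha$ and at-risk process $\1(Z\ge t)$. We observe $n$ independent copies $(X_i,Z_i,N^i)$. The functions $A(\cdot,t)$ are called the \emph{sections} of $A$.

\begin{Example}[Right-censored lifetimes]\label{ex1}
Let the lifetime $T$ and the censoring time $C$ be independent given $X$. Put $Z=T\wedge C\wedge1$ and $N(t)=\1(T\le t\wedge C)$. Then \eqref{model} holds with $\P(T>t\mid X=x)=e^{-A(x,t)}$, provided this function is continuous and positive. As $A$ will be bounded, our assumptions and conclusions transfer to the survival function.

Three kinds of methods are available. Local estimators \cite{Beran,Dab,MU} do not smooth in time, but they rely on smoothness in $x$. Least squares in additive hazard models \cite{Aalen} rely in the same way on linearity.

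A second approach is to estimate $\alpha$, as in \cite{CGG,GG}, and to integrate. This allows general models, but the resulting bound pays for the complexity of $\alpha$ as a function of both $x$ and $t$.

The third approach transforms the data and applies a regression method. Inverse probability weighting \cite{KSV,RR92,ACP} requires an estimate of the law of $C$ given $X$ and inherits its error. Doubly robust transformations \cite{RvdL} multiply that error by the error of a preliminary estimator of $A$, so their bounds give no gain in rate when the censoring law cannot be learned. The censoring also affects the rates of survival forests \cite{CZZK}. For the marginal survival function, the difficulty is the subject of \cite{RR97}.
\end{Example}

\begin{Example}[Cox processes]
Given $X$, let $\eta$ be a Poisson process with mean function $A(X,\cdot)$, followed until a time $Z$ which is independent of $\eta$ given $X$. Then $N(t)=\eta(t\wedge Z)$ satisfies \eqref{model}.
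\end{Example}

\begin{Example}[Competing risks]
Let $Z$ be the possibly censored time at which a Markov process leaves its initial state, and let $N$ record an exit to a given state. Then $A$ is the cumulative transition intensity.
\end{Example}

Our aim is to answer the question for general classes of sections. For bounded intensities, as in \cite{CGG}, the regression rate $n^{-2/(p+2)}$ is attained in each of the following cases:
\begin{itemize}
\item the class has uniform entropy of order $\varepsilon^{-p}$, for any $p$;
\item the class has $L^2$-entropy of order $\varepsilon^{-p}$, with $p<2$;
\item the class has $L^2$-entropy of order $\varepsilon^{-p}$, for any $p$, and $Z$ has a bounded conditional density on $[0,1)$.
\end{itemize}
In none of these cases does the censoring law need any regularity in $x$, so it cannot be estimated uniformly consistently. Outside these cases censoring can cost a power of $n$, which we compute. To our knowledge, neither the positive results nor this loss were known.

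The method combines two existing ideas. Balancing weights \cite{HW,Pham} need not estimate inverse probabilities, but only imitate them on a class of test functions. Defensive forecasting \cite{VTS}, which goes back to \cite{Black}, passes many tests at once by keeping a gambler from winning. We use the product form of the gambler's capital from \cite{CMS}, and a random threshold reminiscent of one-way trading \cite{EFKT}. What is new is to balance by delayed entry. The weight of an individual then jumps at most twice, and this lets us remove the time variable by chaining.

Section~\ref{proc} describes the procedure. Section~\ref{results} states the oracle inequality and the upper and lower bounds, and Section~\ref{illus} gives examples. The proofs are in Sections~\ref{proofs}--\ref{aux}.

\begin{remark}
We treat right censoring only: models in which an individual returns to the risk set are not covered. We estimate $A(\cdot,1)$. For another time $t$, stop the data at $t$ and rescale $[0,t]$ to $[0,1]$.
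\end{remark}

\section{Description of the procedure}\label{proc}

\subsection{Definition of the contrast}

Individual $i$ will receive an entry time $\sigma_i\in[0,1]$, and events before $\sigma_i$ will be ignored. Put
\[
Y_i=\1(Z_i=1),\qquad I_i=\1(\sigma_i<Z_i),\qquad U_i=N^i(1)-N^i(\sigma_i).
\]
For a function $g$ on $\mathcal X$, the contrast is
\[
\Gamma_n(g)=\frac1n\sum_{i=1}^n\big\{Y_i\,g(X_i)^2-2U_i\,g(X_i)\big\}.
\]
For a function $h$ on $[0,1]$, define the \emph{imbalance}
\[
b_i(h)=h(Z_i)-h(\sigma_i\wedge Z_i)-Y_i\{h(1)-h(0)\}.
\]
If $h$ depends on $(x,t)$, we write $b_i(h)$ for $b_i(h(X_i,\cdot))$. By \eqref{model},
\begin{equation}\label{decomp}
U_i-Y_iA(X_i,1)=M^i(1)-M^i(\sigma_i)+b_i(A).
\end{equation}
Suppose we could draw $\sigma_i$ so that $\P(\sigma_i<t\mid X_i)=\P(Z_i=1\mid X_i)/\P(Z_i\ge t\mid X_i)$. Then $b_i(A)$ would be centered, and $\E\Gamma_n$ would be minimal at $A(\cdot,1)$. This law is unknown. We shall instead choose the $\sigma_i$ so that the particular sums of imbalances which occur in the analysis are small.

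\subsection{Assumptions and notations}

Our standing assumption is the following.
\begin{itemize}
\item[$(\mathcal A)$] For known $R>0$ and $\gamma\in(0,1]$, we have $A(x,t)-A(x,u)\le R(t-u)^\gamma$ for all $x$ and all $u\le t$.
\end{itemize}
The case $\gamma=1$ means that the intensity is bounded by $R$.

Let $\|\cdot\|_q$ be the norm of $L^q(P_X)$, and let $\|\cdot\|=\|\cdot\|_2$. Put
\[
f(x)=\P(Z=1\mid X=x),\qquad\|g\|_f^2=\E[f(X)g(X)^2].
\]
The procedure depends on a number $\ell\ge1$, and the bounds involve
\[
\rho_\ell=\E\big(e^{-\ell}-f(X)\big)_+.
\]
Under the usual condition $f\ge f_0>0$, the choice $\ell=\max(1,\log(1/f_0))$ gives $\rho_\ell=0$, and $\|\cdot\|_f$ is equivalent to $\|\cdot\|$. With no condition at all on the censoring, the choice $\ell=\log n$ gives $\rho_\ell\le1/n$. We assume $n\ge3$.

We write $[y]_a$ for the projection of $y$ on $[-a,a]$, and $a_j=R2^{-j\gamma}$. The Faber--Schauder functions are $\varphi_{0,1}(t)=t$ and
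\[
\varphi_{j,k}(t)=(1-|2^jt-k|)_+,\qquad j\ge1,\quad k\text{ odd},\quad 0<k<2^j.
\]

\subsection{Definition of the estimator}

Let $\G$ be a countable dictionary of measurable functions from $\mathcal X$ to $[0,R]$, with weights such that $\sum_{g\in\G}e^{-\Delta(g)}\le1$. Fix an integer $J\geq0$, put $\epsilon=1/(384\ell)$, and define for $0\le j\le J$
\[
\theta_j=\frac{(j+1)^{-2}+(J-j+1)^{-2}}4,\qquad
\lambda_j=\frac{\epsilon\theta_j}{27a_j^2},\qquad
v_j=\frac{2^{j(1-2\gamma)}}{\theta_j}.
\]
Then $\sum_j\theta_j\le1$, and $\kappa:=\sum_jv_j\ge1$.

We consider two families of bets. Each bet has an initial capital $\pi$ and a gain $G_i$ on individual $i$. Below, $\psi=g_1-g_2$.
\begin{itemize}
\item A \emph{balance bet} is indexed by $g_1,\dots,g_5\in\G$ and by $(j,k)$ with $j\le J$. With
\begin{equation}\label{coef}
d=\big[g_3-\tfrac12(g_4+g_5)\big]_{3a_j},
\end{equation}
it has $\pi=4^{-j-1}e^{-\Delta(g_1)-\dots-\Delta(g_5)}$ and $G_i=[\lambda_j\psi(X_i)d(X_i)]_{1/2}\;b_i(\varphi_{j,k})$.
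\item An \emph{entry bet} is indexed by $g_1,g_2\in\G$. It has $\pi=\frac12e^{-\Delta(g_1)-\Delta(g_2)}$ and
\[
G_i=\frac{\psi(X_i)^2}{4R^2\ell}\,(I_i-\ell Y_i-e^{-\ell}).
\]
\end{itemize}
Since $|b_i(\varphi_{j,k})|\le1$, all gains lie in $[-1/2,1/2]$. The total capital
\[
W_i=\sum_{\text{bets}}\pi\prod_{i'\le i}(1+G_{i'})
\]
satisfies $W_0\le1$. By linearity of $b_i$,
\begin{equation}\label{incr}
W_i-W_{i-1}=b_i(h_i)+c_i(I_i-\ell Y_i-e^{-\ell}),
\end{equation}
where $h_i$ is a linear combination of the $\varphi_{j,k}$ and $c_i\ge0$. Both are computed from $X_i$ and from the triples $(X_{i'},Z_{i'},\sigma_{i'})$, $i'<i$.

Let $\zeta_1,\dots,\zeta_n$ be independent standard exponential variables, independent of the data. For $i=1,\dots,n$ in turn, set
\begin{equation}\label{rule}
\sigma_i=\max\big\{t\in[0,1]:\ h_i(t)\ge\max h_i-c_i(\ell-\zeta_i)_+\big\}.
\end{equation}
The estimator of $A(\cdot,1)$ is
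\begin{equation}\label{est}
\hat A\in\argmin_{g\in\G}\{\Gamma_n(g)+\pen(g)\},\qquad\pen(g)=K_0\,\ell\kappa\,\frac{\Delta(g)}n,
\end{equation}
where $K_0$ is a large enough constant depending only on $R$. The minimum exists because only finitely many weights lie below any bound. Penalties of this form go back to \cite{Barron}. For a finite dictionary, the computation takes $O(n2^J|\G|^5)$ operations.

\subsection{Assumptions on the models}\label{models}

Rates will be stated under the following condition, where $p>0$ and $2\le q\le\infty$.
\begin{itemize}
\item[$(\mathcal M_{p,q})$] All sections of $A$ belong to a class $\F$ which has, for each $\varepsilon\in(0,1]$, an $\varepsilon$-net in $L^q(P_X)$ of cardinality at most $\exp(L\varepsilon^{-p})$.
\end{itemize}
The nets are supposed to be given, and we take them with values in $[0,R]$. Uniform nets require no knowledge of $P_X$. We let $\G$ be the union of the $2^{-l}$-nets $\G_l$, $l\ge0$, with $\Delta(g)=\log|\G_l|+l+1$ for the first $l$ such that $g\in\G_l$. Such dictionaries are exponentially large, and we make no claim of computational efficiency for them.

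\section{Main results}\label{results}

\subsection{Oracle inequality}

\begin{thm}\label{oracle}
Assume $(\mathcal A)$ with $\gamma>1/2$, and take $J=\lceil\log_2n\rceil$. Let $(g_t)_{t\in[0,1]}$ be any family in $\G$, and let $\bar e$ be a measurable function such that $|A(x,t)-g_t(x)|\le\bar e(x)$ for all $x$ and $t$. For every $\xi>0$, with probability at least $1-5e^{-\xi}$,
\[
\|\hat A-A(\cdot,1)\|_f^2\le C\ell\Big(\|\bar e\|^2+\frac{\sup_t\Delta(g_t)+1+\xi}n\Big)+C\rho_\ell,
\]
where $C$ depends only on $R$ and $\gamma$.
\end{thm}

The approximating element $g_t$ may change freely with $t$, yet the bound pays for only one section. Nothing is assumed on the law of $X$. If $f\ge f_0$ and $\ell$ is chosen accordingly, there is no factor $\log n$. In general there is one.

Now let $(\F_m)$ be a countable collection of classes of $[0,R]$-valued functions, with $\sum_me^{-\Delta_m}\le1$. Let $H_m(\varepsilon)$ be the entropy of $\F_m$ for the uniform distance $d_\infty$. Give the elements of a minimal $2^{-l}$-net of $\F_m$ the weight $H_m(2^{-l})+\Delta_m+2\log(l+2)$. Integrating Theorem~\ref{oracle} in $\xi$ yields a model selection bound.

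\begin{cor}\label{ms}
For this dictionary, $\E\|\hat A-A(\cdot,1)\|_f^2$ is at most
\[
C\ell\,\sup_t\inf_{m,l}\Big\{d_\infty^2(A(\cdot,t),\F_m)+4^{-l}+\frac{H_m(2^{-l})+\Delta_m+\log(l+2)}n\Big\}+C\rho_\ell .
\]
\end{cor}

\subsection{Upper bound for the rate}

\begin{thm}\label{upper}
Assume $(\mathcal A)$ and $(\mathcal M_{p,q})$.
\begin{enumerate}
\item[(i)] Put
\[
s=\frac{1+p/q}\gamma,\qquad\eta_n=n^{-1/(p+\max(2,s))},
\]
and let $J$ be the least integer with $2^{-J\gamma}\le\eta_n$. If $s\ne2$, then
\[
\E\|\hat A-A(\cdot,1)\|_f^2\le C(\ell\eta_n^2+\rho_\ell),
\]
where $C$ depends only on $R,\gamma,p,q,L$. If $s=2$, the bound holds with an extra factor $(\log n)^3$.
\item[(ii)] Suppose also that $f\ge f_0>0$ and that, given $X$, the variable $Z$ has a density bounded by $\Lambda$ on $[0,1)$. Replace \eqref{rule} by the rule of Lemma~\ref{smooth}. Then \textup{(i)} holds with $s=1/\gamma$, even for $q=2$, with a constant that also depends on $f_0$ and $\Lambda$.
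\end{enumerate}
\end{thm}

With $\gamma=1$ and $f\ge f_0$, this gives the three cases listed in the introduction.

\subsection{Lower bound}\label{seclow}

The rate $n^{-2/(p+2)}$ cannot be improved even without censoring. Indeed, let $r_0=\min(R,1)$, and let $\F_0$ be any class of functions with values in $[r_0/2,r_0]$ whose $L^2(P_X)$-entropy is of exact order $\varepsilon^{-p}$. Consider Example~\ref{ex1} with $C=\infty$ and $A(x,t)=tg(x)$, $g\in\F_0$. The Kullback--Leibler divergence between two such laws is at most a constant times $\|g-g'\|^2$. By \cite[Theorem 1]{YB}, the minimax risk is therefore at least $cn^{-2/(p+2)}$.

Thus, when $s<2$ and $f\ge f_0$, Theorem~\ref{upper} is sharp for every class that contains such a family of sections. When $s>2$, the slower rate cannot be avoided in general.

\begin{thm}\label{lower}
Consider Example~\ref{ex1} with $f\ge1/4$.
\begin{enumerate}
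\item[(i)] Fix $R,\gamma,p,q$, put $s=(1+p/q)/\gamma$, and let $X$ be uniform on $[0,1)^2$. There are constants $L,c>0$ and a class $\F$ satisfying the entropy bound in $(\mathcal M_{p,q})$ such that, for all $n$,
\begin{align*}
\inf_{\tilde A}\sup\E\|\tilde A-A(\cdot,1)\|^2&\ge c\,n^{-2/(p+\max(2,s))},\\
\inf_{\tilde S}\sup\E|\tilde S-\P(T>1)|&\ge c\,n^{-1/\max(2,p+s)}.
\end{align*}
The infima are over all estimators. The suprema are over the laws which satisfy $(\mathcal A)$ and have all their sections in $\F$.
\item[(ii)] Let $X$ be uniform on $[0,1)$. Instead of $(\mathcal A)$, assume only that $A\le1/2$. Even if every section is known to be a step function with at most four pieces, no estimator of $A(\cdot,1)$ or of $\P(T>1)$ is uniformly consistent.
\end{enumerate}
\end{thm}

For bounded intensities and $L^2$-entropy, the worst-case rate is therefore $n^{-2/(p+2)}$ if $p<2$ and $n^{-4/(3p+2)}$ if $p>2$. The case $q=\infty$ shows that Theorem~\ref{oracle} fails for $\gamma<1/2$. When $s>2$, a particular class may of course allow a faster rate than the least favourable one.

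\subsection{Estimation of the marginal survival probability}

The second bound in Theorem~\ref{lower}(i) is also attained.

\begin{thm}\label{marg}
In Example~\ref{ex1}, assume $(\mathcal A)$, $(\mathcal M_{p,q})$ and $f\ge f_0>0$. Put $s=(1+p/q)/\gamma$ and suppose that $p+s\ne2$. There is an estimator $\hat S$ such that
\[
\E|\hat S-\P(T>1)|\le Cn^{-1/\max(2,p+s)},
\]
where $C$ depends only on $R,\gamma,p,q,L,f_0$.
\end{thm}

\section{Illustration}\label{illus}

We spell out some rates for a bounded intensity and $f\ge f_0$. The censoring is otherwise arbitrary. The entropy bounds used here are classical, see \cite{KT,VW}.

\begin{itemize}
\item \emph{Single index.} Suppose that $A(x,t)=\phi_t(\vartheta_t^\top x)$, with $x$ and $\vartheta_t$ in the unit ball of $\mathbb R^d$ and $\phi_t$ in a H\"older ball of order $\beta$. The link and the direction may both vary with $t$. Corollary~\ref{ms} gives the rate $n^{-2\beta/(2\beta+1)}+d\log(n)/n$. This covers Cox models, and accelerated failure time models with a smooth error law.
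\item \emph{Sparse additive hazards.} Suppose that $A(x,t)=B(t)^\top x$ on $[-1,1]^d$. Let each $B(t)$ have at most $k$ nonzero entries, all bounded by a constant, on a support that may vary with $t$. The rate is at most $k\log(dn)/n$, with no condition on the design.
\item \emph{Monotone risk.} Suppose that $X$ has a bounded density on $[0,1]$ and that survival decreases with $x$. Then $p=1$, $q=2$ and $s=3/2$, so Theorem~\ref{upper} gives $n^{-2/3}$.
\item \emph{The classes of \cite{CGG}.} If $\alpha$ lies in a ball of $B^{(\beta_1,\beta_2)}_{2,\infty}([0,1]^2)$, the sections lie in a ball of $B^{\beta_1}_{2,\infty}([0,1])$. For $\beta_1>1/2$ and a bounded design density, we get $n^{-2/(2+1/\beta_1)}$. Integrating the optimal bound for $\alpha$ gives only $n^{-2/(2+1/\beta_1+1/\beta_2)}$.
\end{itemize}

\section{Proofs of the main results}\label{proofs}

Both upper bounds follow from the next proposition, proved in Section~\ref{dev}. It holds for the rule \eqref{rule}. Under the assumptions of Theorem~\ref{upper}(ii), it also holds for the rule of Lemma~\ref{smooth}.

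\begin{prop}\label{master}
Assume $(\mathcal A)$ and fix $g\in\G$. For each $(j,k)$ with $j\le J$, fix a function $d_{j,k}$ of the form \eqref{coef}, built on three elements of $\G$ whose weights sum to at most $D_j$. Put
\[
e(x,t)=A(x,t)-\sum_{j\le J}\sum_kd_{j,k}(x)\varphi_{j,k}(t),\qquad
\mathcal R=\sum_{j\le J}v_j(D_j+j+1)+\sum_{i=1}^nb_i(e)^2.
\]
With probability at least $1-4e^{-\xi}$,
\[
n\|\hat A-g\|_f^2\le C\Big\{\sum_{i=1}^n(A(X_i,1)-g(X_i))^2+\ell\kappa(\Delta(g)+\xi)+\ell\mathcal R+n\rho_\ell\Big\},
\]
where $C$ depends only on $R$.
\end{prop}

Recall that the Schauder coefficients of a function $u$ on $[0,1]$ are $u_{0,1}=u(1)-u(0)$ and, for $j\geq1$,
\[
u_{j,k}=u(k2^{-j})-\tfrac12\{u((k-1)2^{-j})+u((k+1)2^{-j})\}.
\]
Each has the form $u(t_3)-\frac12\{u(t_4)+u(t_5)\}$. The expansion up to level $j$ equals the linear interpolant of $u$ on the grid of mesh $2^{-j}$, minus $u(0)$. By $(\mathcal A)$, the coefficients $A_{j,k}(x)$ of $A(x,\cdot)$ are bounded by $a_j$, and so is its interpolation error at level $j$. We shall also use that $|b_i(h)|\le4\sup|h|$.

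\subsection{Proof of Theorem \ref{oracle}}

We may assume $\bar e\le R$. Let $d_{j,k}(x)$ be the Schauder coefficient of $t\mapsto g_t(x)$, projected on $[-3a_j,3a_j]$. We can take $D_j=3\sup_t\Delta(g_t)$.

Fix $x$, and let $j_0$ be the largest $j\le J$ such that $a_j\ge\bar e(x)$. Before projection, a coefficient at level $j$ is at most $a_j+2\bar e(x)$ in absolute value. The projection therefore has no effect up to level $j_0$, and the sum of these levels differs from $A(x,\cdot)$ by at most $2\bar e(x)+a_{j_0}$.

If $j_0<J$, then $a_{j_0}\le2\bar e(x)$, and the remaining levels contribute at most
\[
3\sum_{j>j_0}a_j\le\frac{3\bar e(x)}{1-2^{-1/2}}.
\]
In all cases $|e(x,t)|\le15\bar e(x)+a_J$, and $a_J^2\le R^2/n$.

Since $\gamma>1/2$ and $v_j\le4(j+1)^22^{j(1-2\gamma)}$, both $\kappa$ and $\sum_jv_j(j+1)$ are bounded by a constant depending on $\gamma$. By \eqref{chern} below, with probability at least $1-e^{-\xi}$,
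\[
\sum_i\bar e(X_i)^2\le2n\|\bar e\|^2+R^2\xi.
\]
Apply Proposition~\ref{master} with $g$ equal to the member of $(g_t)$ at time $1$, and use the triangle inequality. \qed

\subsection{Proof of Theorem \ref{upper}}

(i) For $0\le j\le J$, put
\[
\varepsilon_j=n^{-1/(p+2)}\,2^{-j\gamma(2-s)/(p+2)},\qquad r_j=2^{-j/q}\varepsilon_j.
\]
Since $\gamma(2-s)=2\gamma-1-p/q$, we have
\begin{equation}\label{bal}
v_jr_j^{-p}=n\varepsilon_j^2/\theta_j.
\end{equation}
If $s<2$, then $\varepsilon_j=\eta_n2^{-cj}$ for some $c>0$. If $s>2$, the choice of $J$ gives $\varepsilon_J\asymp\eta_n$, and $\varepsilon_j=\varepsilon_J2^{-c(J-j)}$ for some $c>0$. As $1/\theta_j\le4\min(j+1,J-j+1)^2$, in both cases
\begin{equation}\label{sums}
\sum_j\varepsilon_j\le C\eta_n,\qquad\sum_j\varepsilon_j^2/\theta_j\le C\eta_n^2.
\end{equation}
If $s=2$, all the $\varepsilon_j$ equal $\eta_n$, and these bounds acquire factors $J+1$ and $(J+1)^3$.

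Define $d_{j,k}$ by replacing the three sections in $A_{j,k}$ with elements of $\G$ at $L^q$-distance at most $r_j$, and projecting. This can be done with $D_j\le Cr_j^{-p}$. Since $|A_{j,k}|\le a_j$, the projection does not increase the error, so $\|A_{j,k}-d_{j,k}\|_q\le2r_j$. There are at most $2^j$ indices $k$, hence
\[
\big\|\max_k|A_{j,k}-d_{j,k}|\big\|\le2^{j/q}\cdot2r_j=2\varepsilon_j.
\]
It follows that $\|\sup_t|e(\cdot,t)|\|\le a_J+2\sum_j\varepsilon_j$, and so $\E b_i(e)^2\le C\eta_n^2$.

Choose $g\in\G$ within $\eta_n$ of $A(\cdot,1)$, with $\Delta(g)\le C\eta_n^{-p}$. We have $r_j\le C\eta_n$ and $J\le C\log n$. Thus $\Delta(g)$ and $j+1$ are both at most $Cr_j^{-p}$. By \eqref{bal} and \eqref{sums},
\[
\kappa(\Delta(g)+1)+\sum_jv_j(D_j+j+1)\le C\sum_jv_jr_j^{-p}\le Cn\eta_n^2.
\]
Integrating Proposition~\ref{master} in $\xi$ proves (i).

(ii) Repeat the argument with $s=1/\gamma$ and $r_j=\varepsilon_j$. Then \eqref{bal} and \eqref{sums} still hold, and only the bound on $\E b_i(e)^2$ needs a new proof. For each fixed $t$,
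\[
\|e(\cdot,t)\|\le a_J+2\sum_j\varepsilon_j.
\]
Also,
\[
|b_i(e)|\le|e(X_i,Z_i)|+|e(X_i,\sigma_i)|+|e(X_i,1)|+|e(X_i,0)|.
\]
Given $X_i$ and the preceding individuals, the laws of $Z_i$ and of $\sigma_i$ are each bounded by the fixed measure $\delta_0+\delta_1+(\Lambda/f_0)dt$. Hence $\E b_i(e)^2\le C\sup_t\|e(\cdot,t)\|^2$, as required. \qed

\subsection{Proof of Theorem \ref{lower}}

We hide a binary type which affects both survival and censoring during a short time window. The sample then behaves as under dependent censoring, where survival is not identifiable \cite{Tsi}. Hidden types play a similar role in \cite{FKSX}.

\emph{Two models.} Fix an integer $K$ and $0<\omega\le1/24$. Divide $\mathcal X$ into $K$ groups of equal probability. Give each $x$ a type $\chi(x)=\pm1$, to be specified below. For $x$ in group $k$, let $y=y(t)$ be the projection of $Kt-k+1$ on $[0,1]$. Put
\[
\tau(y)=2\omega\min(y,1-y),\qquad c_+=\frac1{2(1+\omega)},
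\]
and
\[
r(y)=1\quad(y\le1/2),\qquad r(y)=\frac3{4-2c_+(1+\tau(y))}\quad(y\ge1/2).
\]
The function $r$ is continuous. Censoring can occur only at the time when $y=1/2$.
\begin{itemize}
\item In model $0$, the survival function is $S_0=e^{-6\omega y}$, and the censoring probability is $1/4$.
\item In model $1$, the survival function is $S_\chi=S_0\,r(y)(1+\chi\tau(y))$. The censoring probability is $c_+$ for type $+1$ and $0$ for type $-1$.
\end{itemize}
The derivative in $y$ of $\log\{r(1\pm\tau)\}$ is at most $2\omega(1/3+2)\le6\omega$ in absolute value. So in both models the derivative of $A$ in $y$ lies in $[0,12\omega]$. Consequently $A$ is nondecreasing, $A\le1/2$ and $f\ge e^{-1/2}/2>1/4$. Moreover, for $u\le t$,
\begin{equation}\label{hold}
A(x,t)-A(x,u)\le12\omega\min(1,K(t-u))\le12\omega K^\gamma(t-u)^\gamma.
\end{equation}

Suppose that the type is an unobserved fair sign. The two models then give the same law to the observation, by the following three identities. Before the censoring time, the probability of being at risk in model $1$ is $(S_++S_-)/2=S_0$. The censored mass is $c_+S_+/2=S_0/4$, evaluated at $y=1/2$. Afterwards, the probability of being at risk is $\{(1-c_+)S_++S_-\}/2=3S_0/4$.

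On the other hand, $A(\cdot,1)$ is constant in each model, and the two constants differ by
\begin{equation}\label{gap}
-\log r(1)=\log\frac{3+4\omega}{3+3\omega}\ge\frac\omega5.
\end{equation}

Now suppose that the types are drawn from a prior with the following property. On an event of probability at least $1/2$, determined by $X_1,\dots,X_n$, the signs $\chi(X_i)$ are conditionally independent and fair. The law of the sample in model $0$ and its prior average in model $1$ then coincide on this event. By \eqref{gap}, the two minimax risks are at least $c\omega^2$ and $c\omega$ respectively.

\emph{Proof of} (ii). Take $\omega=1/24$ and $K=n^2$, and let the groups be consecutive intervals. Give opposite types to the two halves of each group, with an independent fair sign for each group. With probability at least $1/2$, no group contains two observations, so the property holds. A section is constant on the groups whose window has passed, takes two values on the current group, and vanishes on the others. It has at most four pieces.

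\emph{Proof of} (i). Let $K$ be a power of two, and put
\[
\omega=\frac{\min(R,1/2)}{12}K^{-\gamma},\qquad
H=\big\lceil2K^{p(\gamma+1/q)}+\log_2(2K)\big\rceil.
\]
By \eqref{hold}, assumption $(\mathcal A)$ holds. The first coordinate of $x$ determines its group. Let $u(x)\in\mathbb F_2^H$ consist of the first $H$ binary digits of the second coordinate. In group $k$, set $\chi(x)=(-1)^{\langle w_k,u(x)\rangle}$ with $w_k\in\mathbb F_2^H$. Let $\F_K$ be the set of all sections obtained in this way from the two models.

We bound the $L^q$-entropy of $\F_K$ at a scale $\varepsilon\le1$.
\begin{itemize}
\item If $\varepsilon\ge12\omega$, the zero function is a net.
\item If $12\omega K^{-1/q}\le\varepsilon<12\omega$, replace each section by zero on the current group. This gives a net with $2K$ elements, and $\log(2K)\le C\varepsilon^{-p}$.
\item If $\varepsilon<12\omega K^{-1/q}$, specify the model, the current group $k$, the vector $w_k$, and $y$ up to $\varepsilon$. The entropy is at most $\log(2K)+H+\log(2+1/\varepsilon)\le C\varepsilon^{-p}$.
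\end{itemize}
Only $O(1+\log(1/\varepsilon))$ values of $K$ satisfy $12\omega>\varepsilon$. Hence $\bigcup_K\F_K$ has entropy $O(\varepsilon^{-p})$.

Given $n$, take the least $K$ with $K^{1+p(\gamma+1/q)}\ge n$. Since $1+p(\gamma+1/q)=\gamma(p+s)$, we get $\omega\asymp n^{-1/(p+s)}$. Draw the $w_k$ independently and uniformly. The observed types are independent and fair as soon as the vectors $u(X_i)$ are linearly independent within each group. For a group with $m$ observations, this fails with probability at most $2^{m-H}$. The total probability of failure is thus at most
\[
K2^{-H}(1+1/K)^n\le K2^{-H}e^{n/K}\le1/2.
\]
This gives the lower bounds $cn^{-2/(p+s)}$ and $cn^{-1/(p+s)}$.

Finally, add to the class the functions $tg$, with $t\in[0,1]$ and $g\in\F_0$. Here $\F_0$ consists of the functions of the first coordinate with values in $[r_0/2,r_0]$ in the unit H\"older ball of order $1/p$. Its uniform and $L^2$ entropies have order $\varepsilon^{-p}$, so Section~\ref{seclow} gives the bound $cn^{-2/(p+2)}$. Two constant functions $g$ at distance of order $n^{-1/2}$ give the bound $cn^{-1/2}$ for $\P(T>1)$. \qed

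\section{Deviation inequalities for the empirical process}\label{dev}

\subsection{The entry rule}

For a continuous function $h$ on $[0,1]$ and $c\ge0$, put
\[
\Phi(\sigma,z)=\{h(z)-h(\sigma)+c\}\1(\sigma<z)-\{h(1)-h(0)+c\ell\}\1(z=1)-ce^{-\ell}.
\]
The increment \eqref{incr} equals $\Phi(\sigma_i,Z_i)$ for $(h,c)=(h_i,c_i)$. The next two lemmas are proved in Section~\ref{aux}.

\begin{lem}\label{entry}
If $\sigma$ is obtained from $(h,c)$ by \eqref{rule}, then $\E\Phi(\sigma,z)\le0$ for every $z\in[0,1]$.
\end{lem}

\begin{lem}\label{smooth}
Let $\mathcal N$ be the set of laws on $[0,1]$ with mass at least $f_0$ at $1$ and a density at most $\Lambda$ on $[0,1)$. If $h$ is Lipschitz, there is a probability $Q\le\delta_0+(\Lambda/f_0)dt$ such that $\iint\Phi\,dQ\,d\nu\le0$ for all $\nu\in\mathcal N$.
\end{lem}

The rule used in Theorem~\ref{upper}(ii) draws $\sigma_i$ from the law $Q$ associated with $(h_i,c_i)$.

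For either rule, $\sigma_i$ is independent of $(Z_i,N^i)$ given $X_i$ and the past, so $(W_i)$ is a positive supermartingale. Hence $W_n\le e^\xi$ with probability at least $1-e^{-\xi}$. Since $u\le\log(1+u)+u^2$ for $u\ge-1/2$, on this event every bet satisfies
\begin{equation}\label{bet}
\sum_iG_i\le\sum_iG_i^2+\log(1/\pi)+\xi.
\end{equation}

\subsection{Proof of Proposition \ref{master}}

For $g_1,g_2\in\G$, write
\[
\psi=g_1-g_2,\quad\psi_i=\psi(X_i),\quad\Xi=\Delta(g_1)+\Delta(g_2)+\xi,\quad V(\psi)=\sum_i\psi_i^2(I_i+Y_i).
\]
The constants $C$ depend only on $R$.

\emph{Step 1: three more events.} For a variable $y$ with values in $[0,1]$,
\begin{equation}\label{chern}
\E e^y\le e^{2\E y},\qquad\E e^{-y}\le e^{-\E y/2}.
\end{equation}
By Markov's inequality and a union bound, each of the following inequalities holds for all pairs $(g_1,g_2)$ with probability at least $1-e^{-\xi}$:
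\begin{align}
\sum_i\psi_i^2Y_i&\ge\frac n2\|\psi\|_f^2-R^2\Xi,\label{low}\\
\sum_i\psi_i^2(Y_i+e^{-\ell})&\le4n\|\psi\|_f^2+2R^2(n\rho_\ell+\Xi).\label{up}
\end{align}
For \eqref{up}, we used $e^{-\ell}\le f+(e^{-\ell}-f)_+$.

Next put $\mu=\epsilon/R$, so that $|\mu\psi_i|\le1$. For individual $i$, the time $\sigma_i$ is known at time $0$. The exponential supermartingale of a counting process, with $e^u-1-u\le u^2$ for $|u|\le1$, shows that
\[
\exp\big(\mu\psi_i\{M^i(1)-M^i(\sigma_i)\}-\mu^2\psi_i^2\{A(X_i,Z_i)-A(X_i,\sigma_i\wedge Z_i)\}\big)
\]
has conditional expectation at most $1$ given the past, $X_i$ and $\sigma_i$. The last braced term is at most $RI_i$. Multiply over $i$ and use a union bound. With probability at least $1-e^{-\xi}$, for all pairs,
\begin{equation}\label{noise}
\sum_i\psi_i\{M^i(1)-M^i(\sigma_i)\}\le\epsilon V(\psi)+R\,\Xi/\epsilon.
\end{equation}
From now on we assume \eqref{bet}, \eqref{low}, \eqref{up} and \eqref{noise}.

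\emph{Step 2: the entry bets.} Use $G_i^2\le|G_i|/2$ in \eqref{bet} for the entry bet $(g_1,g_2)$. This gives
\[
\sum_i\psi_i^2I_i\le3\sum_i\psi_i^2(\ell Y_i+e^{-\ell})+8R^2\ell(\Xi+1).
\]
Together with \eqref{up}, it yields
\begin{equation}\label{V}
V(\psi)\le16\ell n\|\psi\|_f^2+C\ell(n\rho_\ell+\Xi+1).
\end{equation}

\emph{Step 3: chaining in time.} Consider the balance bet built on $g_1,g_2$ and $d_{j,k}$. Put $y_i=\lambda_j\psi_id_{j,k}(X_i)$. Since $|y-[y]_{1/2}|\le y^2/2$ and $|b_i(\varphi_{j,k})|\le1$, inequality \eqref{bet} gives
\[
\sum_iy_ib_i(\varphi_{j,k})\le\frac32\sum_iy_i^2|b_i(\varphi_{j,k})|+\Xi+D_j+(j+1)\log4.
\]
At a level $j\geq1$, the functions $\varphi_{j,k}$ are nonzero on disjoint intervals and vanish at $0$ and $1$. An individual enters once and leaves once, so at most two of them have a nonzero imbalance. Including the case $j=0$, we have
\[
\sum_k|b_i(\varphi_{j,k})|\le2(I_i+Y_i).
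\]
Sum over $k$, divide by $\lambda_j$, and use $|d_{j,k}|\le3a_j$. We obtain
\begin{align*}
\sum_i\psi_i\,b_i\Big(\sum_kd_{j,k}\varphi_{j,k}\Big)
&\le27\lambda_ja_j^2V(\psi)+\frac{2^j}{\lambda_j}\big(\Xi+D_j+(j+1)\log4\big)\\
&\le\epsilon\theta_jV(\psi)+C\ell v_j(\Xi+D_j+j+1).
\end{align*}
For the remainder, $b_i(e)=0$ when $I_i=Y_i=0$. Therefore
\[
\sum_i\psi_ib_i(e)\le\epsilon V(\psi)+\frac1{4\epsilon}\sum_ib_i(e)^2.
\]
Add the levels, the remainder and \eqref{noise}. By \eqref{decomp} and \eqref{V},
\begin{align}
\sum_i\psi_i\{U_i-Y_iA(X_i,1)\}&\le3\epsilon V(\psi)+C\ell(\kappa\Xi+\mathcal R)\nonumber\\
&\le\frac n8\|\psi\|_f^2+C\{\ell\kappa\Xi+\ell\mathcal R+n\rho_\ell\}.\label{mult}
\end{align}
This holds simultaneously for all pairs $(g_1,g_2)$.

\emph{Step 4: conclusion.} Take $g_1=\hat A$ and $g_2=g$. By \eqref{est},
\begin{align*}
\sum_iY_i\psi_i^2\le{}&2\sum_i\psi_i\{U_i-Y_iA(X_i,1)\}+2\sum_iY_i\psi_i\{A(X_i,1)-g(X_i)\}\\
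&+n\,\pen(g)-n\,\pen(\hat A).
\end{align*}
The second term on the right is at most $\frac14\sum_iY_i\psi_i^2+4\sum_i(A(X_i,1)-g(X_i))^2$. With \eqref{low} and \eqref{mult}, we get
\begin{align*}
\frac n8\|\psi\|_f^2\le{}&4\sum_i(A(X_i,1)-g(X_i))^2+C\{\ell\kappa\Xi+\ell\mathcal R+n\rho_\ell\}\\
&+K_0\ell\kappa\{\Delta(g)-\Delta(\hat A)\}.
\end{align*}
Taking $K_0$ equal to this constant $C$ cancels the term $\Delta(\hat A)$ contained in $\Xi$. \qed

\section{Proof of the auxiliary results}\label{aux}

\subsection{Proof of Lemma \ref{entry}}

Put
\[
m=\max h,\quad y_0=m-c\ell,\quad y'=y_0+c\zeta,\quad y=\min(m,y'),\quad r=\max_{[z,1]}h.
\]
Then $\sigma$ is the last time at which $h\ge y$. Hence $\sigma<z$ if and only if $y>r$. Since $h(\sigma)\ge y$ and $h(z)\le r$, the first term of $\Phi(\sigma,z)$ is at most $(r-y+c)\1(y>r)$. We claim that
\begin{equation}\label{claim}
\E[(r-y+c)\1(y>r)]\le\min(r-y_0,0)+ce^{-\ell}.
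\end{equation}
If $r=m$, the left side vanishes and the right side is nonnegative. If $r<m$, the left side equals
\[
\E[(r-y'+c)\1(y'>r)]+\E(y'-m)_+.
\]
The second expectation is $ce^{-\ell}$. The first is $0$ when $r\ge y_0$, by the memoryless property of $\zeta$, and it is $r-y_0$ otherwise. This proves \eqref{claim}, and with it the lemma for $z<1$. For $z=1$, we have $r=h(1)$ and $r-y_0\le h(1)-h(0)+c\ell$. \qed

\subsection{Proof of Lemma \ref{smooth}}

Put $\mathfrak m=\delta_0+(\Lambda/f_0)dt$. The probabilities $Q\le\mathfrak m$, identified with their densities, form a convex and weakly compact subset of $L^2(\mathfrak m)$. The map $(Q,\nu)\mapsto\iint\Phi\,dQ\,d\nu$ is affine in each variable and weakly continuous in $Q$. By the minimax theorem of Kneser and Fan (see \cite{Sion}), it suffices to find a suitable $Q$ for each single $\nu\in\mathcal N$.

Let $Z\sim\nu$ and $F(t)=\P(Z\ge t)$. Let $\sigma$ be independent of $Z$, with $\P(\sigma\le t)=F(1)/F(t)$. Its law has an atom at $0$ and a density $F(1)|F'|/F^2\le\Lambda/f_0$. For $0<t<1$, we have $\P(\sigma<t\le Z)=F(1)$. Integrating against $h'(t)dt$ gives
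\[
\E[\{h(Z)-h(\sigma)\}\1(\sigma<Z)]=F(1)\{h(1)-h(0)\}.
\]
Moreover,
\[
\P(\sigma<Z)=F(1)\{1-\log F(1)\}\le\ell F(1)+e^{-\ell}.
\]
Thus $\E\Phi(\sigma,Z)\le0$. To obtain a rule that is measurable in $(h,c)$, choose the solution $Q$ of least norm in $L^2(\mathfrak m)$. \qed

\subsection{Proof of Theorem \ref{marg}}

We may suppose that there are $2n$ observations. Compute the estimator $\hat A$ of Theorem~\ref{upper}(i) from one half, with $\ell=\max(1,\log(1/f_0))$. Put $\psi=e^{-\hat A}$, and work with the other half conditionally on the first.

We now use the imbalance
\[
b_i'(h)=f_0^{-1}\{h(Z_i)-h(\sigma_i\wedge Z_i)\}-\{h(1)-h(0)\},
\]
which satisfies $|b'_i(h)|\le4\sup|h|/f_0$. Given a continuous $h$, take $\sigma_i=1$ if $h(1)\ge h(0)$. Otherwise let $\sigma_i$ be the first maximizer of $h$. In the first case $b_i'(h)\le0$. In the second case $h(Z_i)-h(\sigma_i\wedge Z_i)\le Y_i\{h(1)-h(0)\}$. Since $f\ge f_0$, in both cases $b_i'(h)$ has nonpositive conditional mean given $X_i$ and the past.

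Let $l_n$ be the least integer with $2^{-l_n}\le n^{-1/\max(2,p+s)}$. For $0\le l\le l_n$, consider the regular time grid with $m=\lceil2^{l/\gamma}\rceil$ cells. Let $\mathcal B_l$ be the set of functions of $(x,t)$ that are linear in $t$ on each cell, with sections at the nodes in a $2^{-l}m^{-1/q}$-net of $\F$. With $H_l=2^{l(p+s)}$, we have $\log|\mathcal B_l|\le CH_l$. Also, some $A_l\in\mathcal B_l$ satisfies
\[
\big\|\sup_t|A(\cdot,t)-A_l(\cdot,t)|\big\|\le C2^{-l}.
\]
Put $A_{-1}=0$ and $\mathcal B_{-1}=\{0\}$.

With $\lambda'_l=2^l(H_l/n)^{1/2}$, take as gains
\[
b_i'\big(\pm[\lambda'_l\psi(B-B')]_{f_0/8}\big),\qquad B\in\mathcal B_l,\quad B'\in\mathcal B_{l-1}.
\]
They lie in $[-1/2,1/2]$. Share the initial capital $2^{-l-1}$ equally among the bets of level $l$. The increment of the total capital $W_i$ has the form $b_i'(h_i)$, and we apply the above rule to $h_i$. Then $\E W_n\le1$, so $\E\log W_n\le0$.

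As in \eqref{bet} and Step 3, and using both signs,
\begin{align*}
\Big|\sum_ib_i'(\psi(A_l-A_{l-1}))\Big|\le{}&C\lambda'_l\sum_i\sup_t|(A_l-A_{l-1})(X_i,t)|^2\\
&+\frac{CH_l+\log W_n}{\lambda'_l}.
\end{align*}
The expectation of the right side is at most $C2^{-l}(nH_l)^{1/2}$. Summing over $l$ and adding the remainder $A-A_{l_n}$, we find
\[
\E\Big|\frac1n\sum_ib_i'(\psi A)\Big|\le\frac C{\sqrt n}\sum_{l\le l_n}2^{l((p+s)/2-1)}+C2^{-l_n}\le Cn^{-1/\max(2,p+s)}.
\]

Define
\[
\hat S=\frac1n\sum_i\psi(X_i)\{1+\hat A(X_i)-U_i/f_0\}.
\]
We have $U_i/f_0=A(X_i,1)+b_i'(A)+\{M^i(1)-M^i(\sigma_i)\}/f_0$. The last terms are martingale differences in $i$ with bounded variance, so they contribute $O(n^{-1/2})$.

For $a,a'\ge0$, Taylor's formula gives $|e^{-a}-e^{-a'}(1+a'-a)|\le(a-a')^2/2$. Since $\P(T>1)=\E e^{-A(X,1)}$, we conclude that
\[
\E|\hat S-\P(T>1)|\le Cn^{-1/\max(2,p+s)}+\E\|\hat A-A(\cdot,1)\|^2.
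\]
As $s\ge1$, we have $2\max(2,p+s)>p+\max(2,s)$. By Theorem~\ref{upper}, the last term is of smaller order. \qed

\end{document}
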